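\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\F{\mathbb F}
\def\a{\alpha}
\def\b{\beta}
\def\aut{\mathrm{Aut}}
\def\alt{\mathrm{Alt}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Commutators and verbal width in anabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is anabelian if none of its composition factors is abelian. Nikolov conjectured that every element of such a group is a commutator. We prove this whenever the composition factors avoid an explicit finite list of simple groups. The main step is a twisted form of the Ore conjecture: if $S$ is a nonabelian simple group outside the list and $\a,\b\in\aut(S)$, then every element of $[\a,\b]S$ is the commutator of an element of $\a S$ with an element of $\b S$. We also find all the words of bounded width in anabelian groups. A nontrivial word has bounded width if and only if it is not a law in any nonabelian finite simple group.
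\end{abstract}

\section{Introduction}

The width of a word $w$ in a group $G$ is the least $m$ such that each element of the verbal subgroup $w(G)$ is a product of $m$ values of $w^{\pm1}$. In nonabelian finite simple groups the commutator has width 1, by the solution of the Ore conjecture \cite{ore}, and a nontrivial word has width at most 2 once the group is large enough \cite{LST}.

Nikolov \cite{N} studied how far these results extend to the class $\mathcal A$ of \emph{anabelian} groups, the finite groups all of whose composition factors are nonabelian. He proved that each element of a group in $\mathcal A$ is a product of $D$ commutators for an absolute constant $D$, and conjectured that one can take $D=1$. Explicit bounds for $D$ were given by Levy \cite{levy}.

We prove the conjecture apart from finitely many possible composition factors. Let $\mathcal E$ be the set of nonabelian finite simple groups which are \emph{not} isomorphic to one of the following:
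\begin{itemize}
\item an alternating group $\alt(n)$ with $n\neq6$;
\item a classical group whose natural module has dimension at least $94$, over any field;
\item a group of Lie type over $\F_q$ with $q>30000$, of any rank.
\end{itemize}
By the classification of the finite simple groups, $\mathcal E$ is finite.

\begin{thm}\label{main}
Let $N$ be an anabelian group with no composition factor in $\mathcal E$. Then every element of $N$ is a commutator.

More generally, if $N$ is normal in a finite group $G$ and $x,y\in G$, then every element of $[x,y]N$ is equal to $[xa,yb]$ for some $a,b\in N$.
\end{thm}

The Ore conjecture itself is not enough for an inductive proof, because $x$ and $y$ can induce outer automorphisms on the simple factors of a chief factor. Identify a nonabelian simple group $S$ with its group of inner automorphisms. We say that $S$ has the \emph{twisted Ore property} if
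\[ \{[x,y]\ |\ x\in\a S,\ y\in\b S\}=[\a,\b]S \quad\textrm{for all } \a,\b\in\aut(S).\]

\begin{thm}\label{tw}
Every nonabelian finite simple group outside $\mathcal E$ has the twisted Ore property.
\end{thm}

The case $\a=\b=1$ is the Ore conjecture. That the identity is such a commutator whenever $[\a,\b]\in S$ is a theorem of Costantini, Lucchini and Nemmi \cite{CLN}, which we use. Nikolov and Segal \cite[Proposition 11.1]{NS1} showed that a bounded product of twisted commutators covers $S$, and this is the source of the constant $D$. Thompson's conjecture, that $S$ is the square of a conjugacy class, strengthens the Ore conjecture in another direction. It was proved for large fields in \cite{EG}, for all large groups in \cite{LT1,LT2} and in the remaining cases in \cite{LWZ}. It does not allow one to prescribe the cosets of $x$ and $y$.

Theorem \ref{main} falls short of the full conjecture by the finite set $\mathcal E$. Its proof shows that the full conjecture would follow from the twisted Ore property for the groups in $\mathcal E$. We have not carried out this finite check.

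For other words, Nikolov \cite{N} proved that $x^n$ has bounded width in $\mathcal A$ when $n$ is odd, that $x^{30}$ does not, and that any word has bounded width when the composition factors are large enough in terms of the word. Our next result gives the complete answer, in every class defined by a restriction on composition factors.

\begin{thm}\label{class}
Let $w$ be a nontrivial word and $\Sigma$ a set of finite simple groups, abelian or not. Then $w$ has bounded width in the class of finite groups with all composition factors in $\Sigma$ if and only if $w$ is not a law in any member of $\Sigma$.

Moreover there is an absolute constant $C$ with the following property. If $G$ is anabelian, and in each composition factor of $G$ the word $w$ is not a law and has width at most $m$, then $w$ has width at most $Cm$ in $G$.
\end{thm}

\begin{cor}
A nontrivial word has bounded width in $\mathcal A$ if and only if it is not a law in any nonabelian finite simple group.
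\end{cor}

For example $x^n$ has bounded width in $\mathcal A$ exactly when $n$ is not a multiple of the exponent of a nonabelian simple group. All Engel words and all derived words have bounded width in $\mathcal A$.

We deduce Theorem \ref{class} from the results of \cite{NS2} on groups with a bounded number of generators, by means of the following statement. It is in the spirit of \cite{LMS}, where boundedly generated subgroups with the same prime divisors as $G$ are found.

\begin{prop}\label{two}
Every finite group $G$ has elements $a,b$ such that, for each subgroup $K$ containing $a$ and $b$, all composition factors of $K$ are composition factors of $G$.
\end{prop}

The proof of Theorem \ref{tw} follows Ellers and Gordeev \cite{EG} in combining the Gauss decomposition with elements that act on unipotent subgroups without fixed points. Over small fields a split torus has no such elements. We use instead a Levi subgroup with blocks of prime size, and the next result. We call a matrix irreducible if its characteristic polynomial is.

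\begin{prop}\label{singer}
Let $p\geq7$ be a prime and let $X,X'\in GL_p(q)$ be irreducible, with $X'$ not conjugate to a scalar multiple of $X$. Let $\Lambda\in GL_p(q)$ be nonscalar with $\det(X\Lambda)=\det X'$. Then there is a conjugate $Y$ of $X$ such that $Y\Lambda$ is conjugate to $X'$.
\end{prop}

A closely related statement, for the square of a Singer class in $SL_p(q)$, was proved by Larsen, Taylor and Tiep \cite{LTT}.

\section{Proofs}

Theorem \ref{class} is independent of the other results and we prove it first. We then deduce Theorem \ref{main} from Theorem \ref{tw}. The rest of the paper is about simple groups. Throughout, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\subsection{Proofs of Proposition \ref{two} and Theorem \ref{class}}

\textbf{Proof of Proposition \ref{two}.} Fix a chief series of $G$. We claim that there are $a,b\in G$ such that, for each simple factor $S$ of each nonabelian factor of the series, the normalizer of $S$ in $\la a,b\ra$ induces all inner automorphisms of $S$.

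Let $N$ be the least nontrivial term of the series. By induction choose $a,b$ whose images have this property in $G/N$. If $N$ is abelian we are done. Otherwise put $H=N\la a,b\ra$ and write $N=N_1\times\cdots\times N_t$ with each $N_i$ minimal normal in $H$. The group $H_i=H/C_H(N_i)$ has a unique minimal normal subgroup, the image of $N_i$, and modulo this subgroup it is generated by $a$ and $b$.

A noncyclic finite group with a unique minimal normal subgroup needs at most as many generators as its quotient by that subgroup, or two if this is larger \cite{LM}. So $H_i$ is 2-generated. By Gasch\"utz's lemma \cite{gas} there are $u_i,v_i\in N_i$ such that $au_i,bv_i$ generate $H_i$. The elements $au_1\cdots u_t$ and $bv_1\cdots v_t$ generate every $H_i$, and the claim follows.

Now let $K\geq\la a,b\ra$ and intersect the chief series with $K$. Each factor of the resulting series is a $K$-invariant subgroup $M$ of a chief factor of $G$. If that chief factor is a $p$-group then so is $M$. Otherwise the projection of $M$ to each simple factor $S$ is normalized by $S$, so it is $1$ or $S$. Then $M$ is a subdirect product of copies of $S$, hence a direct power of $S$. $\square$

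\medskip
For a finite group $K$ let $K_0$ be the intersection of the normal subgroups with almost simple quotient. Then $K/K_0$ is an extension of a direct product of nonabelian simple groups by a soluble group. We need Theorems 1.3 and 1.4 of \cite{NS2}.

\begin{thm}[Nikolov and Segal]\label{NS}
Let $K$ be a finite $d$-generator group.

(a) Suppose that $\{y_1,\ldots,y_r\}\subseteq K$ is closed under inverses and generates $K$ modulo $K_0$ and modulo $K'$. Then each element of $[K_0,K]$ is a product of $f(r,d)$ commutators $[h,y_i]$ with $h\in K_0$.

(b) A word $w$ outside the derived subgroup of the free group has width at most $f'(w,d)$ in $K$.
\end{thm}

\textbf{Proof of Theorem \ref{class}.} We begin with the last assertion. Let $g\in G$ and put $K=\la g,a,b\ra$ with $a,b$ as in Proposition \ref{two}. Then $K$ is anabelian. So $K=K'$, $[K_0,K]=K_0$, and $K/K_0$ is a direct product of composition factors of $G$.

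Each element of $K/K_0$ is a product of $2m$ values of $w^{\pm1}$, the factor 2 allowing for different signs in different coordinates. Choose $y_1,y_2,y_3\in K$, each a product of $2m$ values, congruent to $g,a,b$ modulo $K_0$. Apply Theorem \ref{NS}(a) to these elements and their inverses. It follows that $g\in y_1K_0$ is a product of $2m+4mf(6,3)$ values.

Next suppose that $w$ is not a law in any member of $\Sigma$, and let $G$ have composition factors in $\Sigma$. If $w$ lies in the derived subgroup of the free group then $\Sigma$ has no abelian members. The widths of $w$ in the members of $\Sigma$ are bounded by \cite{LST}, so the previous paragraph applies. For other $w$, let $g\in G$ and take $K=\la g,a,b\ra$ as before. No simple quotient of $K$ satisfies $w$, so $K=w(K)$. By Theorem \ref{NS}(b), $g$ is a product of $f'(w,3)$ values.

For the converse we adapt the construction used for $x^{30}$ in \cite{N}. Let $w=w(x_1,\ldots,x_k)$ be a law in $S\in\Sigma$ and let $n\in\mathbb N$. For a prime $p$ dividing $|S|$, every finite $p$-group embeds in an iterated wreath product of copies of $S$. Free groups are residually $p$, so one such wreath product $B$ has $w(B)\neq1$.

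An $nk$-generator subgroup of a direct power of $B$ has order at most $|B|^{|B|^{nk}}$. Hence there is a direct power $L$ of $B$ such that $w(L)$ lies in no $nk$-generator subgroup $K$ of $L$. Let $\Omega$ be the disjoint union of the coset spaces of all these subgroups $K$, and put $G=S^\Omega\rtimes L$. All composition factors of $G$ are isomorphic to $S$.

For each $K$ let $\omega_K\in\Omega$ be the trivial coset of $K$. Choose $z_K\in w(L)\setminus K$, and a nontrivial $s_K$ in the copy of $S$ indexed by $\omega_K$. Then $\kappa=\prod_K[s_K,z_K]$ lies in $w(G)$ and has a nontrivial coordinate at each $\omega_K$.

If $\kappa$ were a product of $n$ values of $w^{\pm1}$, all the arguments would lie in $S^\Omega\rtimes K$ for some $K$. The coordinate at $\omega_K$ is a homomorphism from this group to $S$. It kills all values of $w$ but not $\kappa$, a contradiction. So $w$ has width greater than $n$ in $G$. $\square$

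\subsection{Proof of Theorem \ref{main}}

Given Theorem \ref{tw}, the second assertion of Theorem \ref{main} follows from the next proposition, by induction along a chief series of $G$ through $N$. The first assertion is the case $x=y=1$.

\begin{prop}\label{lift}
Let $N$ be a normal subgroup of a finite group $G$, and suppose that $N$ is a direct product of simple groups with the twisted Ore property. If $x,y\in G$ and $g\in[x,y]N$, then $g=[xa,yb]$ for some $a,b\in N$.
\end{prop}

\textbf{Proof:} Two elements of a coset of $N$ are equal if they induce the same automorphism of $N$. Also the orbits of $\la x,y\ra$ on the simple factors can be treated separately. So we may assume that $N=S^\Omega$, that $G\leq\aut(S)\wr\mathrm{Sym}(\Omega)$ and that $\la x,y\ra$ is transitive on $\Omega$. An element $u\in G$ has coordinates $u_\omega\in\aut(S)$, with $(uv)_\omega=u_\omega v_{\omega u}$.

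Let $\omega_1,\ldots,\omega_t$ represent the cycles of $g$ on $\Omega$. Let $n_j$ be the length of the cycle through $\omega_j$ and put $g_j=(g^{n_j})_{\omega_j}$. An element $u\in gN$ is $N$-conjugate to $g$ provided that $(u^{n_j})_{\omega_j}$ is $S$-conjugate to $g_j$ for each $j$. Indeed, one solves $s_\omega^{-1}u_\omega s_{\omega u}=g_\omega$ successively around each cycle. Since conjugation by $N$ preserves $xN$ and $yN$, it is enough to find $a,b$ such that $u=[xa,yb]$ has this property.

Form the graph $\mathcal G$ with vertex set $\Omega$ and edges $\omega\to\omega x$ and $\omega\to\omega y$, labelled by $x_\omega$ and $y_\omega$. The label of a path is the product of the labels of its edges, inverted on edges traversed backwards. Replacing $x,y$ by $xa,yb$ amounts to changing each label arbitrarily within its coset of $S$. Let $P_j$ be the closed path at $\omega_j$ which spells the word $[x,y]^{n_j}$. We must relabel $\mathcal G$ so that the label of each $P_j$ is $S$-conjugate to $g_j$.

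The graph $\mathcal G$ covers the figure eight, which is a deformation retract of a torus with one boundary circle, and this circle spells the commutator. So $\mathcal G$ is a deformation retract of a connected orientable surface of Euler characteristic $-|\Omega|$, with boundary circles $P_1,\ldots,P_t$. The genus $e$ satisfies $2-2e-t=-|\Omega|$, and $t\leq|\Omega|$ gives $e\geq1$. Thus
\[ \pi_1(\mathcal G)=\la A_1,B_1,\ldots,A_e,B_e,C_1,\ldots,C_t\ |\ [A_1,B_1]\cdots[A_e,B_e]=C_1\cdots C_t\ra, \]
where $C_j=R_jP_j^{\pm1}R_j^{-1}$ for a path $R_j$ from the base vertex to $\omega_j$.

The labels define a homomorphism $\rho:\pi_1(\mathcal G)\to\aut(S)$. Let $r_j$ be the label of $R_j$. Put $\rho'(C_j)=r_jg_j^{\pm1}r_j^{-1}$, and let $\rho'$ agree with $\rho$ on $A_i,B_i$ for $i\geq2$. The relation now requires $[\rho'(A_1),\rho'(B_1)]$ to be a certain element of $[\rho(A_1),\rho(B_1)]S$. By the twisted Ore property this can be achieved with $\rho'(A_1)\in\rho(A_1)S$ and $\rho'(B_1)\in\rho(B_1)S$.

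We obtain a homomorphism $\rho'$ congruent to $\rho$ modulo $S$. It arises from a relabelling of the edges outside a spanning tree. The new label of $R_j$ lies in $r_jS$, so the new label of $P_j$ is $S$-conjugate to $g_j$. $\square$

\subsection{Proof of Proposition \ref{singer}}

By the formula of Frobenius it is enough to show that
\begin{equation}\label{frob}
\sum_\chi \frac{\chi(X)\chi(\Lambda)\overline{\chi(X')}}{\chi(1)}\neq0,
\end{equation}
where $\chi$ runs over the irreducible characters of $GL_p(q)$. As $p$ is prime, only two families of characters can be nonzero on an irreducible matrix; see \cite{green} and \cite[Section 4]{LRS}. We write $\qb{n}{j}$ for the Gaussian binomial coefficient.

\begin{enumerate}
\item The products of a linear character with the unipotent character $\chi_j$ of the partition $(p-j,1^j)$, for $0\leq j<p$. The character $\chi_j$ has degree $d_j=q^{j(j+1)/2}\qb{p-1}{j}$ and value $(-1)^j$ on irreducible matrices.
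\item The cuspidal characters $\chi_\theta$, indexed by the Frobenius orbits of the characters $\theta\neq\theta^q$ of $\F_{q^p}^*$. The value of $\chi_\theta$ on an irreducible matrix with eigenvalue $\xi$ is $\sum_{i<p}\theta(\xi^{q^i})$. Its value on $\zeta u$, where $\zeta$ is a scalar and $u$ is unipotent with $e$ Jordan blocks, is $(-1)^{p-e}\theta(\zeta)\prod_{i=1}^{e-1}(q^i-1)$. It vanishes on all other elements.
\end{enumerate}

\textbf{The first family.} By the hypothesis on determinants this contributes $(q-1)R_1$ to (\ref{frob}), where $R_1=\sum_j\chi_j(\Lambda)/d_j$. For $0\leq i<p$ put
\[ \psi_i=\sum_E \mathrm{St}_E(\Lambda|_E),\]
where $E$ runs over the $\Lambda$-invariant subspaces of dimension $i$ and $\mathrm{St}_E$ is the Steinberg character of $GL(E)$. This is a value of a parabolically induced character, and Pieri's rule gives $\psi_i=\chi_i(\Lambda)+\chi_{i-1}(\Lambda)$, with $\chi_{-1}=0$. Hence
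\[ R_1=\sum_{i=0}^{p-1}c_i\psi_i,\qquad c_i=\sum_{j=i}^{p-1}\frac{(-1)^{j-i}}{d_j}.\]
The degrees $d_j$ increase strictly. So $0<c_i\leq1/d_i$ and $c_0\geq1-1/d_1>1-q^{1-p}$.

The subspaces on which $\Lambda$ is scalar contribute positively. If $\Lambda|_E$ is not scalar then $i\geq2$ and $|\mathrm{St}_E(\Lambda|_E)|\leq q^{(i-1)(i-2)/2}$. Moreover at least half of the nonzero vectors $v\in E$ are not eigenvectors, and $E$ contains the plane $\la v,\Lambda v\ra$ for each such $v$. So the number of these subspaces $E$ is at most
\[ \frac{2(q^p-1)}{q^i-1}\qb{p-2}{i-2}=\frac{2(q^p-1)(q^{i-1}-1)}{(q^{p-1}-1)(q^{p-i}-1)}\qb{p-1}{i}\leq4q^{2i-p}\qb{p-1}{i}.\]
Their total contribution to $c_i\psi_i$ therefore has absolute value at most $4q^{1-p}$. Summing over $2\leq i\leq p-1$ gives
\[R_1\geq1-(4p-7)q^{1-p}>2/3.\]

\textbf{The second family.} Let $R_2$ be its contribution. The Cauchy--Schwarz inequality gives $\sum_\chi|\chi(X)\chi(X')|\leq q^p-1$. Unless $\Lambda$ is a scalar multiple of a transvection, the values listed above yield
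\[ |R_2|\leq\frac{q^p-1}{(q^{p-1}-1)(q^{p-2}-1)}<\frac13.\]
Suppose that $\Lambda$ is $\zeta$ times a transvection, and let $\xi,\xi'$ be eigenvalues of $X,X'$. Then
\[ R_2=\frac{-1}{q^{p-1}-1}\sum_{i=0}^{p-1}\ \sum_{\theta\neq\theta^q}\theta\big(\zeta\xi/\xi'^{\,q^i}\big).\]
By hypothesis $\zeta\xi\neq\xi'^{\,q^i}$, so the inner sum would vanish if it were taken over all $\theta$. Only $q-1$ characters are omitted. Thus $|R_2|\leq p(q-1)/(q^{p-1}-1)<1/3$, and (\ref{frob}) follows. $\square$

\medskip
The centralizer of an irreducible matrix contains elements of every determinant. So both conjugations in Proposition \ref{singer} can be performed in $SL_p(q)$.

\subsection{Proof of Theorem \ref{tw}}

\subsubsection{Preliminaries}

Fix $\a,\b\in\aut(S)$ and $g\in[\a,\b]S$. We seek $x\in\a S$ and $y\in\b S$ with $[x,y]=g$. We are free to replace $g$ by an $S$-conjugate.

By \cite[Theorem 2]{CLN}, if $S\leq H\leq\aut(S)$ and $H/S$ is abelian, then $H=AS$ for an abelian subgroup $A$. Applied to $H=S\la\a,\b\ra$ this settles the case $g=1$. From now on $g\neq1$.

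The identities $[x,y]=[y^{\pm1}x,y]=[x,x^{\pm1}y]$ allow us to replace $(\a,\b)$ by $(\b^{\pm1}\a,\b)$ or by $(\a,\a^{\pm1}\b)$. By the Euclidean algorithm we can therefore make $\a$ trivial in any one cyclic quotient of $\mathrm{Out}(S)$.

Let $S=\alt(n)$ with $n\neq6$, so that $\aut(S)=\mathrm{Sym}(n)$. If $\a$ and $\b$ are even we use \cite{ore}. Otherwise we may assume that $\a$ is odd. Let $\ell\in\{n-1,n\}$ be even. Every even permutation is a product of two $\ell$-cycles \cite{bertram}, so $g=x^{-1}x^y$ for an $\ell$-cycle $x$ and some $y$. As $x$ is odd, one of $y$ and $xy$ lies in $\b S$, and we are done.

Now let $S$ be of Lie type. We use the description of $\aut(S)$ in \cite[Theorem 2.5.1]{GLS}. Let $U$ and $U^-$ be the standard opposite maximal unipotent subgroups and $\hat T$ the group of diagonal automorphisms. Put $T=\hat T\cap S$ and $\hat S=S\hat T$. Then $\aut(S)=\hat S\rtimes\Phi\Gamma$, where the group $\Phi\Gamma$ of field and graph automorphisms normalizes $U$, $U^-$ and $\hat T$.

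If $\Phi\Gamma$ is cyclic put $\Gamma_0=1$. Otherwise $S$ is untwisted of type $A$, $D$ or $E_6$, we have $\Phi\Gamma=\Phi\times\Gamma$, and we put $\Gamma_0=\Gamma$. In both cases $\Phi\Gamma/\Gamma_0$ is cyclic. So we may assume that
\begin{equation}\label{normal}
\a\in\hat T\sigma \ \textrm{ with } \sigma\in\Gamma_0,\qquad \b\in\hat T\Phi\Gamma.
\end{equation}

We need the Gauss decomposition with prescribed semisimple part; see \cite{EG} and \cite{CEG}.

\begin{thm}[Ellers and Gordeev]\label{gauss}
Let $S$ be a finite simple group of Lie type, twisted or untwisted. If $1\neq g\in\hat S$ and $h\in\hat T\cap gS$, then some $S$-conjugate of $g$ lies in $U^-hU$.
\end{thm}

\begin{lem}\label{crit}
Let $x\in\a S$, $y\in\b S$ and $x'=x^y$. Suppose that $x$ and $x'$ normalize subgroups $Q,Q^-$ of $S$ and centralize no nontrivial element of either. Suppose that $c,c'\in S$ normalize $Q$ and $Q^-$, and that $g\in Q^-(x^c)^{-1}x'^{\,c'}Q$. Then $g$ is the commutator of an element of $\a S$ with an element of $\b S$.
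\end{lem}

\textbf{Proof:} If $z$ normalizes a finite group $R$ and $C_R(z)=1$, then the $R$-class of $z$ has $|R|$ elements and so equals $Rz=zR$. Hence $g=(x^s)^{-1}x^{ys'}$ for some $s,s'\in S$. This says that $g=[x^s,s^{-1}ys']$. $\square$

\subsubsection{Groups over large fields}

Let $q>30000$. Classical groups of dimension at least 94 are treated in the next section, so we may assume that the ambient algebraic group has at most $\binom{93}{2}=4278$ positive roots.

Let $e\leq3$ be the order of $\sigma$ and let $a$ be a positive root of the algebraic group. For $t\in T$ the element $(t\a)^e$ lies in $\hat T$. The value of $a$ on it is a constant multiple of $b(t)$, where $b=\sum_{j<e}\sigma^j(a)$.

The character $b$ takes at least $(q-1)/6$ values on $T$. If $S$ is untwisted, this holds because $b\neq0$, so its pairing with some simple coroot is a nonzero integer of absolute value at most 6. If $S$ is twisted then $b=a$, and it is enough to restrict $a$ to the Cartan subgroup of the corresponding rank one subgroup, of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$.

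Since $6\cdot4278<q-1$, there is $x\in T\a$ such that no root takes the value 1 on $x^e$. Then $x$ centralizes no nontrivial element of $U$ or $U^-$, and the same holds for $x'=x^\b$. Put $m=x^{-1}x'\in gS$. By Lemma \ref{crit} it is enough to conjugate $g$ into $U^-mU$.

If $m\in\hat T$ this is Theorem \ref{gauss}. Otherwise $\Phi\Gamma$ is nonabelian, so $S$ has type $D_4$ and $m\in\hat T\tau$ for a graph automorphism $\tau$ of order 3. This case is covered by the following lemma.

\begin{lem}
Let $S=P\Omega_8^+(q)$ with $q\geq7$, let $m\in\hat T\tau$ and let $g\in mS$. Then some $S$-conjugate of $g$ lies in $U^-mU$.
\end{lem}

\textbf{Proof:} Let $B=UT$. More than half of the Borel subgroups are opposite to any given one, so some Borel subgroup is opposite to both $B$ and $gBg^{-1}$. After conjugating $g$ by an element of $U$ we may take it to be $U^-T$. This means that $g\in U^-m_1U$ for some $m_1\in Tm$.

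Number the simple roots so that 2 is the central node, and let $J$ be $\{2\}$ or $\{1,3,4\}$. The root subgroups for $\pm J$ generate an image $L_J$ of $SL_2(q)^J$. Let $T_J$ be the image of the diagonal matrices. The element $m_1$ acts on $SL_2(q)^J$ by a cyclic permutation of the factors, combined with conjugation by diagonal matrices $D_j\in GL_2(q)$.

We claim that for any $t\in T_J$ we can conjugate $g$ into $U^-tm_1U$, provided that $D_2$ is nonscalar if $J=\{2\}$.

Write $g=v^-zv$, where $z=(M_j)_{j\in J}\,m_1\in L_Jm_1$ and $v^-,v$ lie in the unipotent radicals of the opposite parabolic subgroups defined by $J$. These radicals are normalized by $L_J$, so it is enough to conjugate $z$. Conjugation by $(c_j)\in L_J$ replaces $M_j$ by $c_j^{-1}M_jD_jc_{j'}D_j^{-1}$, where $j\mapsto j'$ is the cyclic permutation. The diagonal part in the Gauss decomposition of an element of $SL_2(q)$ is determined by its upper left entry. So we only need to prescribe the upper left entries of the matrices $c_j^{-1}M_jD_jc_{j'}$.

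These entries are $\varphi_j(M_jD_jv_{j'})$, where $v_j$ is the first column of $c_j$ and $\varphi_j$ is the first row of $c_j^{-1}$. Any vector and linear form with $\varphi_j(v_j)=1$ occur in this way. Choose the $v_j$ so that $M_jD_jv_{j'}\notin\la v_j\ra$ for all $j$. This is possible if $|J|=3$, because there are at least three lines. It is possible if $J=\{2\}$, because $M_2D_2$ has Gauss decomposition with diagonal part $D_2$ and so is nonscalar. The $\varphi_j$ can now be chosen to give any values we wish, which proves the claim.

The group $T_{\{1,3,4\}}$ acts nontrivially on the root subgroup of the central node. So a first use of the claim with $J=\{1,3,4\}$ makes $D_2$ nonscalar. Since $T=T_{\{2\}}T_{\{1,3,4\}}$, using it again with $J=\{2\}$ and then with $J=\{1,3,4\}$ changes $m_1$ to $m$. $\square$

\subsubsection{Classical groups of large dimension}

Let $S$ be a classical group over $\F_q$ with natural module $V$ of dimension at least 94. Then $V$ is a vector space over $k$, where $k=\F_{q^2}$ in the unitary case and $k=\F_q$ otherwise. Odd-dimensional orthogonal groups in characteristic 2 are regarded as symplectic groups. We refer to $S=PSL(V)$ as the linear case.

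Split a standard basis of $V$ into three consecutive parts to obtain $V=W\oplus V_0\oplus W^*$ with $\dim W=\dim W^*=r$. We take $\dim V_0=2$ for the even-dimensional orthogonal groups and $\dim V_0\leq1$ otherwise. Thus $r\geq46$. If $V$ carries a form then $W$ and $W^*$ are totally singular and dual to each other.

\begin{lem}
Every integer $r\geq46$ is a sum of two or more distinct primes, each at least $7$.
\end{lem}

\textbf{Proof:} Every even number from 40 to 114 is a sum of two distinct primes, the smaller of which is 11, 13, 17, 19 or 31. Adding 7 when $r$ is odd, we obtain the result for $r\leq114$. For $r\geq115$ there is a prime $p$ with $r/2<p<3r/5$, by \cite{nagura}. Then $46\leq r-p<p$ and we use induction. $\square$

\medskip
Write $r=p_1+\cdots+p_s$ in this way and split the basis further:
\[ V=W_1\oplus\cdots\oplus W_s\oplus V_0\oplus W_s^*\oplus\cdots\oplus W_1^*,\qquad \dim W_i=\dim W_i^*=p_i.\]
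We call the summands \emph{blocks}. Let $Q\leq U$ and $Q^-\leq U^-$ be the subgroups of block unitriangular elements.

In the linear case let $\tilde L=\prod_i SL(W_i)\times SL(W_i^*)$. Otherwise let $\tilde L=\prod_iSL(W_i)$, acting on $V$ by isometries which preserve the blocks and are trivial on $V_0$. Let $L$ be the image of $\tilde L$ in $S$. Then $U=(U\cap L)Q$ and $U^-=Q^-(U^-\cap L)$, and $\hat T\Phi\Gamma$ normalizes $L$, $Q$ and $Q^-$.

Each element of $\hat T\Phi\Gamma$ is induced by a semilinear map preserving the blocks, possibly composed in the linear case with the graph automorphism $\gamma$. The latter is the inverse transpose map followed by an interchange of $W_i$ and $W_i^*$. Note that $\Phi\Gamma$ is abelian.

\begin{lem}\label{levi}
Let $1\neq g\in\hat S$ and $m\in\hat TL\cap gS$. If $|k|=2$ assume that $m\in L$. Then some $S$-conjugate of $g$ lies in $Q^-zQ$, where $z\in mL$ is nonscalar on every $W_i$ and every $W_i^*$.
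\end{lem}

\textbf{Proof:} If $|k|>2$ we can choose $h\in\hat T\cap mL$ which is nonscalar on these blocks. By Theorem \ref{gauss} a conjugate of $g$ lies in $Q^-zQ$ with $z\in(U^-\cap L)h(U\cap L)$. By the uniqueness of the Gauss decomposition $z$ is nonscalar wherever $h$ is.

Now let $k=\F_2$, so that $\hat S=S$. We first prove the following.

\smallskip
\emph{Let $a\geq1$, $b\geq7$ and $1\neq z\in GL_{a+b}(2)$. Then some conjugate of $z$ has a block Gauss decomposition with diagonal blocks $z_1\in GL_a(2)$ and $z_2\in GL_b(2)$, where $z_2\neq1$, and where $z_1\neq1$ if $a\geq7$.}

\smallskip
Choose a decomposition $\F_2^{a+b}=A\oplus B$ with $\dim A=a$ uniformly at random, and let $\pi$ be the projection on $A$. The block decomposition exists if $z_1=\pi z|_A$ is invertible. Given $A$, the map $\pi$ is uniformly distributed on a complement to $A\cap zA$ in $zA$. So $z_1$ is invertible with probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$.

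If $z_1=1$ then $(z-1)A\subseteq B$. The probability that $(z-1)A=0$ is at most $2^{-a}$. Given $A$, the probability that a fixed nonzero vector lies in $B$ is also at most $2^{-a}$. So $z_1=1$ with probability at most $2^{1-a}$. As $z_2^{-1}$ is the diagonal block of $z^{-1}$ on $B$, the same argument shows that $z_2=1$ with probability at most $2^{1-b}$. The statement follows.

In the linear case we apply this statement to $g$, one block at a time, and the lemma is proved. In the symplectic and orthogonal cases it is enough, for the same reason, to find a conjugate $v^-zv$ of $g$ with $1\neq z\in GL(W)$ and with $v^-,v$ in the unipotent radicals of the stabilizers of $W^*,W$.

Choose a totally singular plane $E$ which $g$ does not fix pointwise. There is a linear map $\pi:E+gE\to E$, equal to the identity on $E$, such that $\pi g|_E$ is invertible and different from 1. This is clear if $gE=E$. Otherwise at least two choices of $\pi$ make $\pi g|_E$ invertible, and one of them will do.

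Represent the two coordinates of $\pi$ by vectors $f_1,f_2\in V$, using the form. The orthogonal complement of $E+gE+\la f_1,f_2\ra$ contains a sum of two hyperbolic planes. Adding vectors from this sum to $f_1$ and $f_2$, we can make $E^*=\la f_1,f_2\ra$ totally singular. By Witt's theorem we may conjugate $g$ so that $E$ and $E^*$ are spanned by the first two and the last two basis vectors.

The upper left $2\times2$ block of $g$ is now $\pi g|_E$. So $g$ lies in the big cell for the stabilizer of $E$, with Levi component $(\pi g|_E,\,g_1)$, where $g_1$ belongs to the simple classical group on $(E+E^*)^\perp$. If $g_1\neq1$ apply Theorem \ref{gauss} to it, with $h=1$. We obtain a conjugate $v^-zv$ of $g$ with $z\in GL(W)$ having upper left block $\pi g|_E\neq1$, as required. $\square$

\medskip
\textbf{The choice of $x$ and $y$.} Let $\xi_i\in\F_{q^{p_i}}$ have order $(q^{p_i}-1)/(q-1)$, and let $X_i\in SL_{p_i}(q)$ have eigenvalue $\xi_i$. As $p_i$ is an odd prime, $X_i$ is irreducible over $k$. We claim that
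\begin{equation}\label{generic}
\xi_i\,\xi_i^\phi\notin k\quad\textrm{for every automorphism }\phi\textrm{ of }\F_{q^{p_i}}.
\end{equation}
Suppose not. Replacing $\phi$ by $\phi^{-1}$ if necessary, we have $\xi_i^\phi=\xi_i^u$ with $1\leq u\leq q^{p_i/2}$. Then $\xi_i^{u+1}\in k\cap\F_{q^{p_i}}=\F_q$. So the order of $\xi_i$ is at most $(q-1)(q^{p_i/2}+1)<q^{p_i-1}$, a contradiction.

Say that a matrix in $GL_{p_i}(k)$ has \emph{type $+$} if it has an eigenvalue in $k^*\xi_i^\phi$ for some $\phi$, and \emph{type $-$} if its inverse has type $+$. Such matrices are irreducible. Types are preserved by scalars and by field automorphisms. By (\ref{generic}), matrices of opposite types have no common eigenvalue.

We may choose $\a=t\sigma$ in (\ref{normal}), without changing $\a S$, so that $t$ acts on each $W_i$ and $W_i^*$ as a scalar multiple of a matrix of determinant 1. In the symplectic and orthogonal cases $|\hat T:T|$ divides 4, and we replace $t$ by $t^N$, where $N\equiv1$ mod 4 and $p_1\cdots p_s$ divides $N$. In the linear and unitary cases the coset $tT$ is determined by the determinant. Since $p_1$ and $p_2$ are coprime, every determinant is attained by an element which is scalar on all blocks, and we take such a $t$. If $|k|=2$ then $\Gamma_0=1$ and $\hat T=T$, and we take $\a=1$.

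There are now two cases.

(a) $S$ is not linear, or $\sigma=1$. Then $\a$ is induced by a linear map preserving the blocks, because in the orthogonal case $\sigma$ acts only on $V_0$. Choose $x\in\a L$ of type $+$ on each $W_i$ and of type $-$ on each $W_i^*$. If $V$ carries a form the second condition follows from the first. Put $x_*=x$.

(b) $S$ is linear and $\sigma=\gamma$. Let $x=\a a$, where $a\in L$ acts as $X_i$ on $W_i$ and trivially on $W^*$. Then $x_*=x^2$ has type $+$ on each $W_i$ and type $-$ on each $W_i^*$.

In both cases $x_*^\b$ has the same types as $x_*$. Let $n_0\in S$ represent the longest element of the Weyl group. It interchanges $W_i$ and $W_i^*$, normalizes $L$ and $\hat T$, and commutes with $\sigma$ modulo $T$. Put
\[ y=\b n_0,\qquad x'=x^y,\qquad m=x^{-1}x'.\]
Then $x,x'\in\hat TL\sigma$ and $m\in\hat TL\cap gS$. In particular $g\in\hat S$, and if $|k|=2$ then $m\in L$. The element $x_*^y$ has type $-$ on each $W_i$ and type $+$ on each $W_i^*$.

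A matrix inducing $x_*$ or $x_*^y$ has pairwise coprime characteristic polynomials on the blocks, since the $p_i$ are distinct and $\dim V_0\leq2$. A unipotent matrix which commutes with it modulo scalars commutes with it exactly, and so is block diagonal. Hence $x$ and $x'$ centralize no nontrivial element of $Q$ or $Q^-$.

Let $z$ be given by Lemma \ref{levi}. By Lemma \ref{crit} it remains to find $c,c'\in L$ such that
\begin{equation}\label{final}
x^cz=x'^{\,c'}.
\end{equation}

\textbf{Solving (\ref{final}) in case (a).} Let $X,X'$ be linear maps inducing $x,x'$, and let $\Lambda\in X^{-1}X'\tilde L$ induce $z$. On each $W_i$ the maps $X$ and $X'$ have opposite types, $\Lambda$ is nonscalar and $\det(X\Lambda)=\det X'$. So Proposition \ref{singer} applies on each $W_i$, and in the linear case also on each $W_i^*$.

We obtain $c,c'\in\tilde L$ such that $X^c\Lambda$ and $X'^{\,c'}$ agree on these blocks. The two maps lie in the same coset of $\tilde L$, and an element of $\tilde L$ is determined by its action on these blocks. So they are equal.

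\medskip
\textbf{Solving (\ref{final}) in case (b).} Lift $x,x'$ to $X,X'\in GL(V)\gamma$ and $z$ to $\Lambda\in X^{-1}X'\tilde L$. As before we may work with one pair $W_i,W_i^*$ at a time. Identifying $GL(W_i^*)$ with $GL(W_i)$ by means of $\gamma$, we are in the group $GL_{p_i}(k)\wr\la\gamma\ra$. Write
\[ X=(A,B)\gamma,\qquad X'=(A',B')\gamma,\qquad \Lambda=(\lambda,\mu).\]
The matrices $AB$ and $A'B'$ are the restrictions of $X^2$ and $X'^{\,2}$ to $W_i$, so they have opposite types. The matrices $\lambda$ and $\mu$ are nonscalar, $\det(A\mu)=\det A'$ and $\det(B\lambda)=\det B'$.

Conjugation by $(c_1,c_2)\in SL_{p_i}(k)^2$ sends $X$ to $(c_1^{-1}Ac_2,\,c_2^{-1}Bc_1)\gamma$. So the conjugates of $X$ are exactly the elements $(A_1,B_1)\gamma$ with $\det A_1=\det A$ and $A_1B_1$ conjugate to $AB$. The same description holds for $X'$.

Since $\mu$ is nonscalar, we can choose $A_1$ with $\det A_1=\det A$ such that $\nu=\lambda A_1\mu A_1^{-1}$ is nonscalar. By Proposition \ref{singer} there is a conjugate $Y$ of $AB$ such that $Y\nu$ is conjugate to $A'B'$. Put $B_1=A_1^{-1}Y$. Then $(A_1,B_1)\gamma$ is a conjugate of $X$, and
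\[ (A_1,B_1)\gamma\,\Lambda=(A_1\mu,\,B_1\lambda)\gamma.\]
Here $\det(A_1\mu)=\det A'$, and $A_1\mu B_1\lambda=(A_1\mu A_1^{-1})Y\lambda$ is conjugate to $Y\nu$. So the right-hand side is a conjugate of $X'$. This solves (\ref{final}) and completes the proof of Theorem \ref{tw}. $\square$

\end{document}
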